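\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Global $L^q$ estimates in rough domains]{A short proof of global $L^q$ estimates for parabolic systems with $p$-growth in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global Calder\'on--Zygmund estimate of Bul\'{\i}\v{c}ek, Byun, Kaplick\'y, Oh and Schwarzacher for asymptotically $p$-Laplacian parabolic systems in Reifenberg flat domains, with $p>\frac{2n}{n+2}$ and inhomogeneous boundary and initial data. The only regularity theorem we use is the interior gradient bound for the homogeneous $p$-Laplace system. The rough boundary is treated by a single comparison, based on a symmetric pair of test functions and Hardy's inequality. The proof needs no reverse H\"older inequality, no compactness argument and no approximation of the domain, and it is the same in the singular and in the degenerate case.
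\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, let $T>0$ and write $\Omega_T=(0,T)\times\Omega$. This paper concerns the integrability of the gradient of a solution $u:\Omega_T\to\R^N$ to
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
\partial_tu-\Div A(t,x,\nabla u)&=-\Div f&&\text{in }\Omega_T,\\
u&=g_0&&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)&=u_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Throughout, $p\in(\frac{2n}{n+2},\infty)$, and $A$ is a Carath\'eodory mapping such that, for some $c_1,c_2>0$, almost all $(t,x)$ and all $\eta,\xi\in\R^{n\times N}$,
\begin{equation}\label{eq:A}
\begin{gathered}
A(t,x,\eta)\cdot\eta\ge c_1|\eta|^p-c_2,\qquad |A(t,x,\eta)|\le c_2(1+|\eta|)^{p-1},\\
(A(t,x,\eta)-A(t,x,\xi))\cdot(\eta-\xi)\ge0.
\end{gathered}
\end{equation}
The model is $S(\eta):=|\eta|^{p-2}\eta$. The question is whether $f\in L^{p'q}$ implies $\nabla u\in L^{pq}$ up to the boundary, for $q$ as large as we please.

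Estimates of this type go back to Iwaniec~\cite{Iwa83}; see also Caffarelli and Peral~\cite{CafPer98}. For the parabolic $p$-Laplace system, Acerbi and Mingione~\cite{AceMin07} derived the interior estimate from the gradient bound of DiBenedetto and Friedman~\cite{DiBFri84,DiBFri85}. B\"ogelein~\cite{Bog14} reached the lateral boundary of $C^1$ domains and allowed operators that resemble $S$ only at infinity. Parabolic equations in Reifenberg flat domains were treated in~\cite{ByunOkRyu13,ByunOk16}, and further global estimates for systems can be found in~\cite{ByunKim22,CNZ21}. The result we prove, Theorem~\ref{thm:main} below, is due to Bul\'{\i}\v{c}ek, Byun, Kaplick\'y, Oh and Schwarzacher~\cite{BBKOS}. Their proof takes two Calder\'on--Zygmund theorems as input: a local estimate up to the rough boundary, for which they refer to~\cite{AceMin07,ByunOk16}, and the theorem of~\cite{Bog14}. It continues with a covering argument, an approximation of $\Omega$ by smooth domains and, for $p>2$, an iteration on the exponent. We use no Calder\'on--Zygmund theorem, and we need neither the approximation nor the iteration.

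The main simplification is at the boundary, and it is already visible in the elliptic model case. Let $v$ be $p$-harmonic and vanish on a nearly flat piece of $\partial\Omega$. One wants to compare $v$ with a $p$-harmonic map $h$ that vanishes on a flat boundary. The two domains differ by a thin layer, so $v-h$ is not an admissible test function for both systems. The proofs known to us handle this layer by compactness, following Byun and Wang~\cite{ByunWang04}, or by means of higher integrability of the gradient. Instead, we take a cut-off function $0\le\chi\le1$ that vanishes on the layer, and we
\begin{equation}\label{eq:idea}
\text{test the system for $v$ with $v-\chi h$, and the system for $h$ with $h-\chi v$.}
\end{equation}
Apart from the terms containing $\nabla\chi$, the two integrands add up to
\begin{multline*}
|\nabla v|^p+|\nabla h|^p-\chi\big(S(\nabla v)\cdot\nabla h+S(\nabla h)\cdot\nabla v\big)\\
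\ge\big(|\nabla v|^{p-1}-|\nabla h|^{p-1}\big)\big(|\nabla v|-|\nabla h|\big).
\end{multline*}
This lower bound does not involve $\chi$. The energy in the layer thus appears with the good sign and does not have to be estimated beforehand. For a logarithmic cut-off, the terms with $\nabla\chi$ are small by Hardy's inequality. In the parabolic case the time derivatives combine to the derivative of the nonnegative quantity $\frac12\int(|v|^2+|h|^2-2\chi\,v\cdot h)\dx$.

We have not found \eqref{eq:idea} in the literature. The other ideas are known. Dong and Kim~\cite{DongKim11} used a cut-off in the normal direction together with Hardy's inequality for linear systems in Reifenberg flat domains, and logarithmic cut-offs are classical. The stopping time argument and the truncation in Section~\ref{S3} are those of~\cite{AceMin07}. The passage to the solution minus its boundary values is taken from~\cite{Bog14,BBKOS}, and we follow~\cite{BBKOS} in moving the data and the difference $A-S$ into a right hand side in divergence form.

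\subsection{Assumptions on the boundary and on the data}
We keep the setting of~\cite{BBKOS} and omit target spaces from the notation. For $q\ge1$ let
\[
X^{p,q}:=L^{pq}(0,T;W^{1,pq}(\Omega))\cap W^{1,p'q}(0,T;W^{-1,p'q}(\Omega)),
\]
where $W^{-1,s}(\Omega)$ is the dual of $W^{1,s'}_0(\Omega)$. The space $X^{p,q}_0$ is defined in the same way with $W_0^{1,pq}$ in place of $W^{1,pq}$. Since $\partial_tu$ is of the size of $|\nabla u|^{p-1}$, elements of $X^{p,q}$ are measured by
\begin{equation}\label{eq:norm}
\norm{w}_{X^{p,q}}:=\norm{w}_{L^{pq}(0,T;W^{1,pq}(\Omega))}+\norm{w}_{W^{1,p'q}(0,T;W^{-1,p'q}(\Omega))}^{\frac1{p-1}}.
\end{equation}
This expression is not written out in~\cite{BBKOS}, but the proof there uses this homogeneity, and Theorem~\ref{thm:main} is false for $p\ne2$ if the exponent $\frac1{p-1}$ is dropped (Remark~\ref{rem:norm}).

\begin{definition}
The couple $(u_0,g_0)$ is \textbf{$(p,q)$-suitable} if it has an extension $g\in X^{p,q}$. This means that $g(t)\rightharpoonup u_0$ in $L^1(\Omega)$ as $t\to0$, and that the mean of $|g(t,\cdot)-g_0(t,x)|$ over $B_\epsilon(x)\cap\Omega$ tends to zero with $\epsilon$ for almost all $(t,x)\in(0,T)\times\partial\Omega$. Given such a $g$, a \textbf{weak solution} to \eqref{eq:sys} is a map $u=g+v$ with $v\in X_0^{p,1}\cap C([0,T];L^2(\Omega))$ and $v(0)=0$ that satisfies the system in $L^{p'}(0,T;W^{-1,p'}(\Omega))$.
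\end{definition}

For $f\in L^{p'}(\Omega_T)$ and fixed $g$ there is exactly one weak solution, by Lemma~\ref{lem:lions} below.

\begin{definition}\label{def:reif}
The domain $\Omega$ is \textbf{$(\delta,r_0)$-Reifenberg flat} if for all $x^*\in\partial\Omega$ and $r\in(0,r_0]$ there are orthonormal coordinates with origin $x^*$ in which
\[
B_r\cap\{x_n>\delta r\}\subset B_r\cap\Omega\subset\{x_n>-\delta r\}.
\]
\end{definition}

\subsection{Assumptions on the non-linearity}
Besides \eqref{eq:A}, we require that $A$ be close to $S$ for large gradients.

\begin{definition}
The mapping $A$ is \textbf{asymptotically Uhlenbeck} if there is a bounded $\Phi:[0,\infty)\to[0,\infty)$ with $\lim_{\rho\to\infty}\Phi(\rho)=0$ such that, for almost all $(t,x)$ and all $\eta$,
\begin{equation}\label{eq:AU}
|A(t,x,\eta)-S(\eta)|\le\Phi(|\eta|)\big(1+|\eta|^{p-1}\big).
\end{equation}
\end{definition}

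The following is the main theorem of~\cite{BBKOS}.

\begin{theorem}\label{thm:main}
Let $p\in(\frac{2n}{n+2},\infty)$ and $q_0\in[1,\infty)$. There is $\delta_0=\delta_0(n,N,p,q_0)>0$ with the following property. Let $\Omega$ be a bounded $(\delta,r_0)$-Reifenberg flat domain with $\delta\le\delta_0$, and let $A$ satisfy \eqref{eq:A} and be asymptotically Uhlenbeck. Let $q\in[1,q_0]$ and $f\in L^{p'q}(\Omega_T)$, and let $(u_0,g_0)$ be $(p,q)$-suitable with extension $g\in X^{p,q}$. Then the weak solution $u$ to \eqref{eq:sys} belongs to $X^{p,q}$ and, with $d:=\frac{2+p(q-1)}{2q}$,
\begin{equation}\label{eq:main}
\norm{u}_{X^{p,q}}\le c\Big(1+\norm{g}_{X^{p,q}}+\norm{f}_{L^{p'q}(\Omega_T)}^{\frac1{p-1}}+\norm{g}_{X^{p,q}}^{d}+\norm{f}_{L^{p'}(\Omega_T)}^{\frac d{p-1}}\Big).
\end{equation}
The constant $c$ depends only on $n$, $N$, $p$, $q_0$, $r_0$, $\Omega$, $T$ and $A$.
\end{theorem}

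\begin{remark}
The exponent $d$ lies between $1$ and $p/2$, so for $p\le2$ the last two terms in \eqref{eq:main} can be omitted. In~\cite{BBKOS} the number $\delta_0$ may depend on $A$. Here it does not, and one can take $\delta_0=\exp(-C^{q_0})$ with $C=C(n,N,p)$.
\end{remark}

Section~\ref{S2} contains the comparison estimate. In Section~\ref{S3} we turn it into a global estimate for zero boundary and initial data. In Section~\ref{S4} we deduce Theorem~\ref{thm:main} by a pointwise inequality.

\section{Parabolic systems: a comparison estimate}\label{S2}

We write $B_\rho$ for the ball of radius $\rho$ centered at the origin, and
\[
B_\rho^+=B_\rho\cap\{x_n>0\},\qquad P_\rho=(-\rho^2,0)\times B_\rho .
\]
Functions in $W^{1,p}_0$ and right hand sides are extended by zero outside their spatial domain.

We quote two classical results. The first is the basic theory of monotone evolution equations; see \cite{Lions69} or \cite[Chapter~III]{Show97}. It applies because $W_0^{1,p}\subset L^2$ on bounded open sets. Formula \eqref{eq:chain} is usually stated for $\theta=1$, and the same smoothing in time proves it for Lipschitz $\theta$.

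\begin{lemma}\label{lem:lions}
Let $D\subset\R^n$ be open and bounded, and let $I=(t_0,t_1)$.

{\rm(i)} If $w\in L^p(I;W_0^{1,p}(D))$ and $\partial_tw\in L^{p'}(I;W^{-1,p'}(D))$, then $w\in C(\overline I;L^2(D))$, and for every Lipschitz function $\theta=\theta(x)$
\begin{equation}\label{eq:chain}
\int_I\langle\partial_tw,\theta w\rangle\dt=\frac12\int_D\theta\big(|w(t_1)|^2-|w(t_0)|^2\big)\dx .
\end{equation}

{\rm(ii)} Let $A$ satisfy \eqref{eq:A}, $\xi\in L^p(I\times D)$ and $\ell\in L^{p'}(I;W^{-1,p'}(D))$. Then there is a unique $w$ as in {\rm(i)} with $\partial_tw-\Div A(t,x,\xi+\nabla w)=\ell$ and $w(t_0)=0$.
\end{lemma}

The second is the interior gradient bound of DiBenedetto and Friedman; see \cite[Chapter~VIII, Theorems~5.1 and~5.2]{DiB93} or \cite[Lemmas~1 and~2]{AceMin07}.

\begin{lemma}\label{lem:DF}
Let $h\in C([-4,0];L^2(B_2))\cap L^p(-4,0;W^{1,p}(B_2))$ be a weak solution to $\partial_th=\Div S(\nabla h)$ in $P_2$ with $\int_{P_2}|\nabla h|^p\dz\le M$. Then $|\nabla h|\le L$ almost everywhere in $P_1$, where $L=L(n,N,p,M)$.
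\end{lemma}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:comp}
For every $M>0$ there are $K\ge1$ and $c$, depending only on $n$, $N$, $p$ and $M$, with the following property. Let $\varepsilon\in(0,\frac12]$, and let $\Omega$ be a bounded open set such that either
\[
{\rm(a)}\quad B_3\subset\Omega\qquad\text{or}\qquad{\rm(b)}\quad B_3\cap\{x_n\ge\varepsilon\}\subset B_3\cap\Omega\subset B_3^+ .
\]
Let $v\in L^p(-9,0;W^{1,p}_0(\Omega))$ and $H\in L^{p'}((-9,0)\times\Omega)$ satisfy
\[
\partial_tv=\Div\big(S(\nabla v)-H\big),\qquad\int_{P_3}|\nabla v|^p\dz\le M,\qquad\int_{P_3}|H|^{p'}\dz\le\varepsilon M .
\]
Then
\begin{equation}\label{eq:comp}
\int_{P_1\cap\{|\nabla v|^p>K\}}|\nabla v|^p\dz\le\frac{c}{|\log\varepsilon|}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=1/|\log\varepsilon|$ and $\sigma=S(\nabla v)-H$. Any fixed positive power of $\varepsilon$ is at most $c\kappa$. We may assume that $\kappa$ is small in terms of $n,N,p,M$, since otherwise \eqref{eq:comp} is trivial. Choose $\tau\in(-9,-4)$ with $v(\tau)\in W_0^{1,p}(\Omega)$ and $\int_{B_3}|\nabla v(\tau)|^p\dx\le M$, and let $P=(\tau,0)\times B_3$.

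\emph{Step 1: the cut-off.} In case (a) let $D=B_3$ and $\chi\equiv1$; then \eqref{eq:adm}--\eqref{eq:init} below are trivial. In case (b) we flatten the boundary inside $B_2$ and put
\[
D=(\Omega\cap B_3)\cup B_2^+,\qquad\chi(x)=1-\varphi(x)\psi(x_n).
\]
Here $\varphi\in C_0^\infty(B_3;[0,1])$ is a fixed function equal to $1$ on $B_2$, and
\[
\psi=1\ \text{ on }(-\infty,\varepsilon],\qquad\psi(x_n)=\frac{2\log x_n}{\log\varepsilon}-1\ \text{ on }[\varepsilon,\sqrt\varepsilon],\qquad\psi=0\ \text{ on }[\sqrt\varepsilon,\infty).
\]
The function $\chi$ vanishes on the open set $B_2\cap\{x_n<\varepsilon\}$, which contains $D\setminus\Omega$. Hence
\begin{equation}\label{eq:adm}
\zeta\mapsto\chi\zeta\quad\text{is a bounded map from $W_0^{1,p}(D)$ to $W_0^{1,p}(\Omega)$.}
\end{equation}
In $B_3^+$ we have $|\nabla\chi|\le|\psi'|+c\psi\le(2\kappa+c\sqrt\varepsilon)/x_n\le c\kappa/x_n$. Since $D\subset B_3^+$, the one-dimensional Hardy inequality on vertical segments gives
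\begin{equation}\label{eq:hardy}
\int_{B_3}|\zeta|^p|\nabla\chi|^p\dx\le c\kappa^p\int_{B_3}|\nabla\zeta|^p\dx\quad\text{if $\zeta\in W^{1,p}(B_3)$ vanishes outside $D$.}
\end{equation}
Finally, $v(\tau)$ vanishes on the lower half of $B_3$ and $p>\frac{2n}{n+2}$, so the Sobolev--Poincar\'e inequality gives $\norm{v(\tau)}_{L^s(B_3)}\le c$ for some $s=s(n,p)>2$. By H\"older's inequality on $B_3^+\cap\{x_n<\sqrt\varepsilon\}$,
\begin{equation}\label{eq:init}
\int_{\Omega}(1-\chi^2)|v(\tau)|^2\dx\le c\,\varepsilon^{\frac12-\frac1s}\le c\kappa .
\end{equation}

\emph{Step 2: the comparison map.} By \eqref{eq:adm}, the derivative $\partial_t(\chi v)$ belongs to $L^{p'}(\tau,0;W^{-1,p'}(D))$ and acts by $\zeta\mapsto-\int\sigma\cdot\nabla(\chi\zeta)\dx$. Lemma~\ref{lem:lions}(ii) therefore provides $w\in L^p(\tau,0;W_0^{1,p}(D))$ with $w(\tau)=0$ such that $h:=\chi v+w$ solves $\partial_th=\Div S(\nabla h)$ in $(\tau,0)\times D$. In other words, for almost every $t$,
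\begin{equation}\label{eq:w}
\langle\partial_tw,\zeta\rangle+\int_{B_3}S(\nabla h)\cdot\nabla\zeta\dx=\int_{B_3}\sigma\cdot\nabla(\chi\zeta)\dx\qquad\text{for all }\zeta\in W_0^{1,p}(D).
\end{equation}
Both $v$ and $h$ vanish in $B_3\setminus D$, so \eqref{eq:hardy} applies to them.

\emph{Step 3: testing.} We test \eqref{eq:w} with $w$, and the system for $v$ with $(1-\chi^2)v$, which is supported in $B_3$. By \eqref{eq:chain} and \eqref{eq:init},
\[
\int_P\big[S(\nabla h)\cdot\nabla w-\sigma\cdot\nabla(\chi w)\big]\dz\le0,\qquad\int_P\sigma\cdot\nabla\big((1-\chi^2)v\big)\dz\le c\kappa .
\]
Since $w=h-\chi v$ and $(1-\chi^2)v-\chi w=v-\chi h$, the sum of these inequalities is
\[
\int_P\big[S(\nabla h)\cdot\nabla(h-\chi v)+\sigma\cdot\nabla(v-\chi h)\big]\dz\le c\kappa .
\]
Write $a=|\nabla v|$, $b=|\nabla h|$ and $E=(a^{p-1}-b^{p-1})(a-b)\ge0$. As $0\le\chi\le1$, the last integrand is at least
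\[
E-b^{p-1}|v||\nabla\chi|-|\sigma||h||\nabla\chi|-|H|(a+b).
\]
We have $\norm{a}_{L^p(P)}+\norm{\sigma}_{L^{p'}(P)}\le c$ and $\norm{H}_{L^{p'}(P)}\le c\kappa$. Hence H\"older's inequality and \eqref{eq:hardy} yield
\begin{equation}\label{eq:E1}
\int_PE\dz\le c\kappa\Big(1+\int_Pb^p\dz\Big).
\end{equation}
With $\gamma=\frac12(1-2^{1-p})$, it is clear that
\begin{equation}\label{eq:E2}
E\ge\gamma a^p\quad\text{if }a\ge2b,\qquad E\ge\gamma b^p\quad\text{if }b\ge2a .
\end{equation}
In particular $b^p\le2^pa^p+E/\gamma$. We insert this in \eqref{eq:E1} and absorb $E$, using that $\kappa$ is small. The result is
\begin{equation}\label{eq:E3}
\int_PE\dz\le c\kappa,\qquad\int_Pb^p\dz\le c .
\end{equation}

\emph{Step 4: conclusion.} In case (a), $h$ solves the homogeneous system in $P_2$. In case (b), it does so in $(-4,0)\times B_2^+$ and vanishes for $x_n<0$. Then its odd reflection $h(t,x',x_n)-h(t,x',-x_n)$ is a solution in $P_2$: testing it with $\zeta$ amounts to testing $h$ in $B_2^+$ with $\zeta(t,x',x_n)-\zeta(t,x',-x_n)$, which is zero on $\{x_n=0\}$. In both cases Lemma~\ref{lem:DF} and \eqref{eq:E3} give $b\le L$ in $P_1$, with $L=L(n,N,p,M)\ge1$. Let $K=(2L)^p$. On $P_1\cap\{a^p>K\}$ we have $a\ge2b$, and so $a^p\le E/\gamma$ by \eqref{eq:E2}. Now \eqref{eq:comp} follows from \eqref{eq:E3}.
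\end{proof}

\section{Parabolic systems: zero boundary and initial data}\label{S3}

In this section we use the centered cylinders
\[
Q_r(z)=(t-r^2,t+r^2)\times B_r(x),\qquad z=(t,x),
\]
which are the balls of the metric $\max\{|t-t'|^{1/2},|x-x'|\}$. We allow the right hand side to be as large as a small multiple of $|\nabla v|^{p-1}$. This will take care of the general operator and of the boundary data at the same time.

\begin{theorem}\label{thm:hom}
For every $q_0\ge1$ there is $\delta=\delta(n,N,p,q_0)>0$ with the following property. Let $\Omega$ be bounded and $(\delta,r_0)$-Reifenberg flat, $q\in[1,q_0]$ and $0\le V\in L^q(\Omega_T)$. Suppose that $v\in X_0^{p,1}$ satisfies $v(0)=0$ and
\begin{equation}\label{eq:hom}
\partial_tv=\Div\big(S(\nabla v)-H\big),\qquad|H|^{p'}\le\delta\max\{|\nabla v|^p,V\}\qquad\text{in }\Omega_T .
\end{equation}
Then, with $c=c(n,N,p,q_0,r_0)$,
\begin{equation}\label{eq:homest}
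\int_{\Omega_T}|\nabla v|^{pq}\dz\le2\int_{\Omega_T}V^q\dz+c\Big(\int_{\Omega_T}V\dz\Big)^{1+\frac{p(q-1)}2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $U=\max\{|\nabla v|^p,V\}$, and extend $v$, $H$, $V$ and $U$ by zero outside $\Omega_T$. Since $v(0)=0$, the system holds in $(-\infty,T)\times\Omega$. Assume that $\delta\le\min\{\frac1{120},2^{-p'}\}$; the value of $\delta$ will be fixed in Step~3. Testing with $v$ gives $\int|\nabla v|^p\dz\le\int|H||\nabla v|\dz\le\frac12\int U\dz$. As $U\le|\nabla v|^p+V$, it follows that
\begin{equation}\label{eq:energy}
\int U\dz\le2\int V\dz .
\end{equation}
This settles the case $q=1$, so let $q>1$. Let $K$ be the constant of Lemma~\ref{lem:comp} for $M=15^{n+2}|Q_1|$.

\emph{Step 1: one level.} We claim that there is $C_0=C_0(n,N,p)$ such that
\begin{equation}\label{eq:one}
\int_{\{|\nabla v|^p>K\}}|\nabla v|^p\dz\le\frac{C_0}{|\log\delta|}\int_{\{U>1/2\}}U\dz,\quad\text{provided }\int U\dz\le|Q_{r_0/120}|.
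\end{equation}
For almost every $z=(t,x)$ with $U(z)>1$, the mean of $U$ over $Q_r(z)$ exceeds $1$ for small $r$. It is continuous in $r$ and tends to zero as $r\to\infty$. Let $r=r(z)$ be the largest radius for which it equals $1$. Then $|Q_r|\le\int U\dz$, so that $120r\le r_0$, and
\begin{equation}\label{eq:stop}
\int_{Q_{120r}(z)}U\dz\le|Q_{120r}|,\qquad|Q_r|\le2\int_{Q_r(z)\cap\{U>1/2\}}U\dz .
\end{equation}

If $B_{24r}(x)\subset\Omega$, put $y=x$ and $\rho=8r$. Otherwise choose $x^*\in\partial\Omega\cap B_{24r}(x)$, take the coordinate axes given by Definition~\ref{def:reif} for $x^*$ and the radius $120r$, and put $y=x^*-120\delta r\,e_n$ and $\rho=30r$. (The system is invariant under rotations.) Then $(\Omega-y)/\rho$ satisfies condition (a) or (b), respectively, of Lemma~\ref{lem:comp} with $\varepsilon=9\delta$. With $t^*=\min\{t+25r^2,T\}$ we have, in both cases,
\begin{gather*}
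Q_{5r}(z)\cap\Omega_T\subset(t^*-\rho^2,t^*)\times B_\rho(y),\\
(t^*-9\rho^2,t^*)\times B_{3\rho}(y)\subset Q_{120r}(z).
\end{gather*}
By \eqref{eq:hom} and the first inequality in \eqref{eq:stop}, Lemma~\ref{lem:comp} applies to the map $(t',x')\mapsto\rho^{-1}v(t^*+\rho^2t',y+\rho x')$. Scaling back and using the second inequality in \eqref{eq:stop}, we obtain
\[
\int_{Q_{5r}(z)\cap\{|\nabla v|^p>K\}}|\nabla v|^p\dz\le\frac{c\,\rho^{n+2}}{|\log9\delta|}\le\frac{C_0}{|\log\delta|}\int_{Q_r(z)\cap\{U>1/2\}}U\dz .
\]
By Vitali's lemma, there are countably many disjoint cylinders $Q_{r(z_i)}(z_i)$ such that the $Q_{5r(z_i)}(z_i)$ cover almost all of $\{U>1\}\supset\{|\nabla v|^p>K\}$. Summing over $i$ proves \eqref{eq:one}.

\emph{Step 2: all large levels.} For $\lambda>0$, the map $\lambda^{-1}v(\lambda^{2-p}t,x)$ satisfies \eqref{eq:hom} on $(0,\lambda^{p-2}T)\times\Omega$, with $H$ and $V$ replaced by $\lambda^{1-p}H(\lambda^{2-p}t,x)$ and $\lambda^{-p}V(\lambda^{2-p}t,x)$. This scaling multiplies $\int U\dz$ by $\lambda^{-2}$. We apply \eqref{eq:one} to the rescaled map and write $s=K\lambda^p$. Since $U$ equals $|\nabla v|^p$ or $V$ at each point, we get
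\begin{equation}\label{eq:level}
\int_{\{U>s\}}U\dz\le\frac{C_0}{|\log\delta|}\int_{\{2KU>s\}}U\dz+\int_{\{V>s\}}V\dz
\end{equation}
for all $s>s_0:=K\big(|Q_{r_0/120}|^{-1}\int U\dz\big)^{p/2}$.

\emph{Step 3: integration.} Fix $\delta$ so small that also $C_0(2K)^{q_0-1}\le\frac12|\log\delta|$. For $\Lambda>0$ consider
\[
I_\Lambda:=\int U\min\{U,\Lambda\}^{q-1}\dz=(q-1)\int_0^\Lambda s^{q-2}\int_{\{U>s\}}U\dz\,{\rm d}s,
\]
which is finite because $U\in L^1$. We bound the inner integral by $\int U\dz$ if $s\le s_0$, and by \eqref{eq:level} if $s>s_0$. Fubini's theorem gives
\begin{align*}
I_\Lambda&\le s_0^{q-1}\int U\dz+\frac{C_0}{|\log\delta|}\int U\min\{2KU,\Lambda\}^{q-1}\dz+\int V^q\dz\\
&\le s_0^{q-1}\int U\dz+\frac12I_\Lambda+\int V^q\dz .
\end{align*}
We absorb $\frac12I_\Lambda$ and let $\Lambda\to\infty$. In view of \eqref{eq:energy} and the definition of $s_0$, this proves \eqref{eq:homest}.
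\end{proof}

\section{The proof of Theorem~\ref{thm:main} for arbitrary data}\label{S4}

Let $\delta_0$ be the number $\delta$ of Theorem~\ref{thm:hom}. A domain that is flat with a smaller constant is also $(\delta_0,r_0)$-Reifenberg flat. We abbreviate the norm of $L^s(\Omega_T)$ by $\norm{\cdot}_s$.

By Poincar\'e's inequality, the gradient embeds $L^{(p'q)'}(0,T;W_0^{1,(p'q)'}(\Omega))$ isomorphically into $L^{(p'q)'}(\Omega_T)$. The Hahn--Banach theorem thus yields $G\in L^{p'q}(\Omega_T)$ with
\[
\partial_tg=\Div G,\qquad\norm{G}_{p'q}\le c\norm{\partial_tg}_{L^{p'q}(0,T;W^{-1,p'q}(\Omega))}\le c\norm{g}_{X^{p,q}}^{p-1}.
\]
Hence $v=u-g$ solves
\begin{equation}\label{eq:v}
\partial_tv=\Div\big(S(\nabla v)-H\big),\qquad H:=S(\nabla v)-A(t,x,\nabla u)+f+G .
\end{equation}

To check the bound on $H$ in \eqref{eq:hom}, take $R\ge1$ and put
\[
F=1+|\nabla g|+(|f|+|G|)^{\frac1{p-1}},\qquad m=\max\{|\nabla v|,RF\}.
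\]
Then $m\ge R$, $|\nabla u-\nabla v|\le m/R$ and $|\nabla u|\le2m$. By \eqref{eq:AU} and the homogeneity of $S$,
\[
\frac{|H|}{m^{p-1}}\le\Big|S\Big(\frac{\nabla v}m\Big)-S\Big(\frac{\nabla u}m\Big)\Big|+\Phi(|\nabla u|)\frac{1+|\nabla u|^{p-1}}{m^{p-1}}+R^{1-p}.
\]
All three terms tend to zero uniformly as $R\to\infty$. For the first, this is the uniform continuity of $S$ on the ball of radius $2$. The second is at most $2R^{(1-p)/2}\sup\Phi$ if $|\nabla u|\le\sqrt R$, and at most $2^p\sup_{\rho>\sqrt R}\Phi(\rho)$ otherwise. We can therefore fix $R$, depending only on $n$, $N$, $p$, $q_0$ and $\Phi$, such that $|H|^{p'}\le\delta_0m^p$. This is \eqref{eq:hom} with $V=(RF)^p$, and Theorem~\ref{thm:hom} gives
\[
\norm{\nabla v}_{pq}\le c\big(\norm{F}_{pq}+\norm{F}_p^d\big).
\]

Poincar\'e's inequality for the zero extension of $v$ gives the same bound for $\norm{v}_{pq}$. Moreover, $|S(\nabla v)-H|\le c(|\nabla v|+F)^{p-1}$, so \eqref{eq:v} and $v(0)=0$ imply
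\[
\norm{v}_{W^{1,p'q}(0,T;W^{-1,p'q}(\Omega))}^{\frac1{p-1}}\le c\big(\norm{\nabla v}_{pq}+\norm{F}_{pq}\big).
\]
Altogether, $v\in X^{p,q}$ and $\norm{v}_{X^{p,q}}\le c(\norm{F}_{pq}+\norm{F}_p^d)$. Finally,
\[
\norm{F}_{pq}\le c\Big(1+\norm{g}_{X^{p,q}}+\norm{f}_{p'q}^{\frac1{p-1}}\Big),\qquad\norm{F}_{p}\le c\Big(1+\norm{g}_{X^{p,q}}+\norm{f}_{p'}^{\frac1{p-1}}\Big).
\]
Since $u=v+g$, this proves \eqref{eq:main}.\qed

\begin{remark}\label{rem:norm}
This remark is not needed for the proof. It shows that for $p\neq2$ the estimate \eqref{eq:main} fails if \eqref{eq:norm} is replaced by the plain sum of the two norms. Let $A=S$, $N=1$ and $0\in\Omega$, and let $\phi=\Div\Psi\not\equiv0$ with $\Psi\in C_0^\infty(\Omega;\R^n)$.

For $p>2$ take $u=\sin(kt)\phi$, $g=0$ and $f=S(\nabla u)-k\cos(kt)\Psi$. As $k\to\infty$, the norm of $\partial_tu$ grows like $k$, whereas the right hand side of \eqref{eq:main} is $O(k^{d/(p-1)})=o(k)$.

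For $p<2$ take $q=1$, $f=0$ and $\phi_\rho=\rho^{-n/2}\phi(\cdot/\rho)$. As $\rho\to0$ we have $\alpha:=\norm{\nabla\phi_\rho}_{L^p}\to\infty$ and $\norm{\phi_\rho}_{W^{-1,p'}}\le c/\alpha$. For $k\ge1$, the plain norm of $g=k(1-\alpha^pt)_+\phi_\rho$ is at most $ck$, so the estimate would give $\norm{\nabla u}_p\le ck$. The function $\mu(t)=\int_\Omega u(t)\phi_\rho\dx$ satisfies $|\mu|\le c\alpha^{-1}\norm{\nabla u(t)}_{L^p}$ and $|\mu'|\le\alpha\norm{\nabla u(t)}_{L^p}^{p-1}$. Hence
\[
k^2\norm{\phi}_{L^2}^4=\mu(0)^2\le\inf\mu^2+c\norm{\nabla u}_p^p\le ck^2\alpha^{-2}+ck^p .
\]
Letting $\rho\to0$ and then $k\to\infty$ gives a contradiction.
\end{remark}

\end{document}
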